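\documentclass[11pt]{article}
\title{Generating the Torelli Group by Surgery\\ and the Euclidean Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{para}[1]{\par\smallskip\noindent{\bf #1: }}{\par\smallskip}
\newenvironment{proof}{\par\smallskip\noindent{\bf Proof: }}{\hfill$\square$\par\smallskip}
\newenvironment{proofof}[1]{\par\smallskip\noindent{\bf Proof of #1: }}{\hfill$\square$\par\smallskip}

\newcommand\Mod{\mathrm{Mod}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\TSur{\mathrm{TSur}}
\newcommand\Push{\mathrm{Push}}
\newcommand\Int{\mathrm{Int}}
\newcommand\HH{\mathrm{H}}
\newcommand\I{\mathcal{I}}
\newcommand\B{\mathcal{B}}
\newcommand\LL{\mathcal{L}}
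\newcommand\Z{\mathbb{Z}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Putman's theorem that the Torelli group of a partitioned surface of positive genus is generated by twists about separating curves and bounding pairs that respect the partition. For closed surfaces this is the theorem of Birman and Powell. The key step combines one surgery on multicurves with the Euclidean algorithm in $\Z^3$. It is the same in every genus $g\geq 2$, and it uses neither the connectivity of the complex of curves nor the complex of cycles. We also reprove Putman's genus $0$ theorem and the functoriality of his Torelli groups.
\end{abstract}

\section{Introduction}

Write $\Sigma_{g,n}$ for the compact oriented surface of genus $g$ with $n$ boundary components, and $\Sigma_g$ for $\Sigma_{g,0}$. The {\em mapping class group} $\Mod(\Sigma)$ consists of the isotopy classes, relative to $\partial\Sigma$, of orientation-preserving homeomorphisms that are the identity on $\partial\Sigma$. For $n\leq 1$, the {\em Torelli group} $\I(\Sigma_{g,n})$ is the kernel of its action on $\HH_1(\Sigma_{g,n})$.

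An embedding $i\colon\Sigma\hookrightarrow\Sigma_g$ gives a homomorphism $i_*$ of mapping class groups by extension by the identity. Putman \cite{Pu} found that $i_*^{-1}(\I(\Sigma_g))$ depends only on how the complementary pieces of $\Sigma$ group its boundary components. A {\em partitioned surface} $(\Sigma,P)$ is a surface with a partition of its boundary components into {\em blocks}. A {\em capping} of $(\Sigma,P)$ is an embedding in a closed surface for which the blocks are the boundaries of the complementary pieces, which we call {\em caps}. Putman defined a homology group $\HH_1^P(\Sigma)$ and a category $\TSur$ of partitioned surfaces, both recalled in Section \ref{section:partitioned}. Let $\I(\Sigma,P)$ be the kernel of the action of $\Mod(\Sigma)$ on $\HH_1^P(\Sigma)$. His framework is summarized as follows.

\begin{theorem}[{\cite[Theorem Summary 1.1]{Pu}}]
\label{theorem:functor}
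The groups $\I(\Sigma,P)$ have these properties.
\begin{enumerate}
\item For every capping $i\colon\Sigma\hookrightarrow\Sigma_g$ of $(\Sigma,P)$, we have $\I(\Sigma,P)=i_*^{-1}(\I(\Sigma_g))$.
\item For every partitioned surface $(\Sigma',P')$ and embedding $i\colon\Sigma\hookrightarrow\Sigma'$, some partition $P$ satisfies $\I(\Sigma,P)=i_*^{-1}(\I(\Sigma',P'))$.
\item $\I$ is a functor from $\TSur$ to groups.
\end{enumerate}
\end{theorem}

Most of the work in \cite{Pu} goes into finding generators. A curve is {\em $P$-separating} if its class in $\HH_1^P(\Sigma)$ is zero. Two disjoint nonisotopic curves $\gamma,\gamma'$ form a {\em $P$-bounding pair} if, suitably oriented, they have the same class in $\HH_1^P(\Sigma)$. The twist about such a pair is $T_\gamma T_{\gamma'}^{-1}$, where $T_\gamma$ denotes a Dehn twist. Our main purpose is to give a simple proof of the next theorem.

\begin{theorem}[{\cite[Theorem 1.3]{Pu}}]
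\label{theorem:generators}
Let $(\Sigma,P)$ be a partitioned surface of genus at least $1$. Then the twists about $P$-separating curves and $P$-bounding pairs generate $\I(\Sigma,P)$.
\end{theorem}

\begin{corollary}[Birman--Powell \cite{Bi2,Po}]
If $n\leq 1$, then the twists about separating curves and bounding pairs generate $\I(\Sigma_{g,n})$.
\end{corollary}

Two curves are {\em simply intersecting} if their geometric intersection number is $2$ and their algebraic intersection number is $0$. Such pairs supply the extra generators needed for planar surfaces.

\begin{theorem}[{\cite[Theorem 1.5]{Pu}}]
\label{theorem:planar}
If $\Sigma$ has genus $0$, then $\I(\Sigma,P)$ is generated by the twists in Theorem \ref{theorem:generators} and the commutators $[T_\gamma,T_{\gamma'}]$ of simply intersecting pairs.
\end{theorem}

As usual, we induct on the genus and the number of boundary components. The difficulty is concentrated in the following statement.

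\begin{theorem}
\label{theorem:stabilizers}
For $g\geq 2$, the group $\I(\Sigma_g)$ is generated by its stabilizers of isotopy classes of nonseparating curves.
\end{theorem}

Here is the idea of its proof. Let $f\in\I(\Sigma_g)$ and let $\alpha$ be a nonseparating curve with homology class $x$. Surgery joins $\alpha$ to $f(\alpha)$ by a sequence of consecutively disjoint curves {\em whose classes are all orthogonal to $x$}. These classes form a loop in a complex of primitive vectors, and it suffices to contract that loop. Each edge of the loop lies, together with $x$, in an isotropic summand of rank at most $3$. The problem thus falls apart into problems about $\Z^3$, which the Euclidean algorithm solves.

\begin{para}{History and Comments}
Birman \cite{Bi2} and Powell \cite{Po} obtained their generators from a long computation with a presentation of $\Sp(2g,\Z)$. Putman \cite{Pu} instead used Harer's theorem \cite{Ha} that the complex of curves is simply connected, Armstrong's theorem on orbit spaces \cite{A}, and a proof that the quotient of that complex by the Torelli group is simply connected. This last step takes two successive reductions and a separate argument in genus $2$.

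The simplest earlier proof that we know for closed surfaces is due to Hatcher and Margalit \cite{HM}. They prove that the complex of cycles of Bestvina--Bux--Margalit \cite{BBM} is contractible. They then push paths across its $2$-cells into the complex of homologous curves, which requires a connectivity theorem for an auxiliary complex of arcs. This works for $g\geq 3$, and genus $2$ is handled by an action on a tree. Our proof needs none of these steps. On the other hand, it does not reprove their results about these complexes.

Our ingredients have precedents. The complex $\LL$ of Section \ref{section:stabilizers}, its relation to curves, and the use of vectors orthogonal to a fixed class all come from \cite[\S 6]{Pu}. The surgery is standard; see Irmer \cite{Ir} and compare \cite{BBM}. Lemma \ref{lemma:euclid} is a special case of a theorem of Church and Putman \cite[Theorem C]{CP}, and we prove it by Maazen's method \cite{Ma}. What appears to be new is the combination. We keep only one component of each surgered multicurve, and we contract the resulting loop one isotropic summand at a time.

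Sections \ref{section:partitioned}--\ref{section:generators} streamline the corresponding parts of \cite{Pu}, which build on work of Johnson \cite{J} and van den Berg \cite{vdB}. No result of \cite{Pu}, \cite{HM} or \cite{CP} is assumed.
\end{para}

\begin{para}{Outline and Conventions}
Section \ref{section:preliminaries} contains preliminaries, and Section \ref{section:partitioned} proves Theorem \ref{theorem:functor}. Section \ref{section:filling} removes boundary components. Section \ref{section:generators} deduces Theorems \ref{theorem:generators} and \ref{theorem:planar} from Theorem \ref{theorem:stabilizers}, which is proved in Section \ref{section:stabilizers}. Two elementary facts about curves are proved in an appendix.

Surfaces are connected, curves are simple and closed, and homology has coefficients in $\Z$. The algebraic intersection pairing is $i_a$, with signs chosen so that $T_\gamma$ acts by $h\mapsto h+i_a([\gamma],h)[\gamma]$. A subgroup of homology is {\em isotropic} if $i_a$ vanishes on it. Besides the classification of surfaces and the Birman exact sequence, we use these classical facts \cite[Chapters 2 and 6]{FM}:
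\begin{itemize}
\item the groups $\I(\Sigma_0)$ and $\I(\Sigma_1)$ are trivial;
\item the map $\Mod(\Sigma_{g,n})\to\Sp(2g,\Z)$ is onto for $n\leq 1$;
\item on a closed surface, the class of a curve is zero if the curve separates and primitive otherwise.
\end{itemize}
\end{para}

\section{Preliminaries}
\label{section:preliminaries}

\subsection{Pushing a boundary component}
\label{section:birman}

Let $\Sigma'$ be obtained from $\Sigma$ by gluing a disc $\Delta$ to a boundary component $b$, and let $*$ be the center of $\Delta$. Let $K$ be the kernel of the map $\rho\colon\Mod(\Sigma)\to\Mod(\Sigma')$. It contains the central element $T_b$. By the Birman exact sequence (\cite{Bi1}; see \cite[Proposition 3.19, Theorem 4.6, Fact 4.7]{FM}), dragging $\Delta$ around loops defines a surjective homomorphism
$$\Push\colon\pi_1(\Sigma',*)\longrightarrow K/\langle T_b\rangle.$$
If $\gamma$ is a simple loop, then $\Push(\gamma)$ is represented by $T_{\gamma_1}T_{\gamma_2}^{-1}$, where $\gamma_1$ and $\gamma_2$ bound a regular neighborhood of $\gamma\cup\Delta$. These statements hold for every $\Sigma$. The customary hypothesis on the Euler characteristic serves only to make $\Push$ injective, which we do not need.

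\subsection{The Euclidean algorithm}

\begin{para}{Definition}
Let $V\neq 0$ be a free abelian group of finite rank. The simplicial complex $\B(V)$ has as vertices the primitive vectors of $V$, taken up to sign. Its edges are the pairs $\{u,v\}$ that extend to a basis. Its triangles are the triples $\{u,v,w\}$ that extend to a basis, together with the triples $\{u,v,u+v\}$ for which $\{u,v\}$ extends to a basis.
\end{para}

\begin{lemma}
\label{lemma:euclid}
The complex $\B(V)$ is connected and simply connected.
\end{lemma}
\begin{proof}
We induct on the rank $n$. If $n=1$, then $\B(V)$ is a point. Suppose that $n\geq2$, and fix a basis $e_1,\ldots,e_n$. The {\em height} of a vertex is the absolute value of its last coordinate.

For a vertex $v$ of height $R>0$, let $L(v)$ be the graph on the neighbors of $v$ of height less than $R$, with two of them joined when they form a triangle with $v$. We claim that $L(v)$ is nonempty and connected. The neighbors of $v$ are the vectors whose images in $V/\langle v\rangle$ are primitive. Those lying over a given vertex of $\B(V/\langle v\rangle)$ form a progression $w+kv$ with $k\in\Z$. Either one term or two consecutive terms have height less than $R$, and consecutive terms form a triangle with $v$. Also, any lifts of two adjacent vertices of $\B(V/\langle v\rangle)$ form a triangle with $v$. Since $\B(V/\langle v\rangle)$ is connected, the claim follows.

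In particular, every vertex can be joined to one of height $0$. All of these are adjacent to $e_n$, so $\B(V)$ is connected.

Now take an edge loop of maximal height $R>0$. If consecutive vertices $v,v'$ both have height $R$, choose signs so that their last coordinates agree, and insert the vertex $v-v'$, of height $0$, between them. After this, each vertex $v$ of height $R$ lies between two vertices of $L(v)$, and we reroute the loop along a path in $L(v)$. Both moves are homotopies across triangles, and together they lower the maximal height. Eventually every vertex has height $0$. Each edge of the loop then forms a triangle with $e_n$, so the loop is null-homotopic.
\end{proof}

\section{The Torelli group of a partitioned surface}
\label{section:partitioned}

\subsection{Homology and cappings}

\begin{para}{Definition}
Let $(\Sigma,P)$ be a partitioned surface, and let $Q$ consist of one point on each boundary component. Regard $\HH_1(\Sigma)$ as a subgroup of $\HH_1(\Sigma,Q)$. Let $A_P\subset\HH_1(\Sigma,Q)$ be spanned by $\HH_1(\Sigma)$ and the arcs whose two endpoints lie on the same block. Let $D_P\subset\HH_1(\Sigma)$ be spanned by the sums $\sum_{b\in p}[b]$ for $p\in P$, with the boundary orientations. Set $\HH_1^P(\Sigma)=A_P/D_P$.
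\end{para}

\noindent
Thus
\begin{equation}
\label{eq:torelli}
f\in\I(\Sigma,P)\quad\Longleftrightarrow\quad f(h)-h\in D_P\text{ for all }h\in A_P.
\end{equation}
For any capping $\Sigma\subset\widehat\Sigma$, the group $\HH_2(\widehat\Sigma,\Sigma)$ is generated by the fundamental classes of the caps. Hence
\begin{equation}
\label{eq:kernel}
D_P=\ker\bigl(\HH_1(\Sigma)\to\HH_1(\widehat\Sigma)\bigr).
\end{equation}

\begin{proofof}{Theorem \ref{theorem:functor}, part 1}
Since the caps are connected, each $h\in A_P$ can be closed up to a cycle $h+h'$ by a chain $h'$ in the caps. Every class in $\HH_1(\widehat\Sigma)$ arises in this way: represent it by a cycle meeting $\partial\Sigma$ only in $Q$, and note that the boundary of the part in each cap has coefficient sum zero. The map $i_*(f)$ changes $h+h'$ by the image of $f(h)-h\in\HH_1(\Sigma)$. Now apply (\ref{eq:torelli}) and (\ref{eq:kernel}).
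\end{proofof}

\begin{para}{Definition}
Let $N(\Sigma,P)$ be the subgroup of $\Mod(\Sigma)$ generated by the elements listed in Theorem \ref{theorem:generators} if the genus is positive, and by those in Theorem \ref{theorem:planar} if it is zero.
\end{para}

This subgroup is normal, since its generating set is invariant under conjugation. By (\ref{eq:kernel}), $P$-separating curves and $P$-bounding pairs can be recognized from their homology classes in any capping. The formula for the action of a twist then gives $N(\Sigma,P)\subset\I(\Sigma,P)$. In genus $0$, the group $N(\Sigma,P)$ contains $[T_\gamma,T_{\gamma'}]$ whenever $\gamma$ and $\gamma'$ cross exactly twice, for such curves are either simply intersecting or disjoint up to isotopy.

\subsection{Restriction and morphisms}

Let $(\Sigma',P')$ be a partitioned surface and $i\colon\Sigma\hookrightarrow\Sigma'$ an embedding. Following $i$ by a capping of $(\Sigma',P')$ gives a capping of $\Sigma$ for some partition $i^*P'$. Its caps are formed from the components of $\Sigma'\setminus\Int(\Sigma)$ and the caps of $\Sigma'$. So $i^*P'$ is the finest partition with the following two properties.
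\begin{itemize}
\item The boundary curves of $\Sigma$ in any one component of $\Sigma'\setminus\Int(\Sigma)$ lie in a single block.
\item If two such components meet the same block of $P'$, then their boundary curves on $\Sigma$ all lie in a single block.
\end{itemize}
Putman's morphisms $(\Sigma,P)\to(\Sigma',P')$ are the embeddings for which $P$ has these two properties. In other words, $i$ is a morphism of $\TSur$ exactly when $i^*P'$ refines $P$.

\begin{proofof}{Theorem \ref{theorem:functor}, parts 2 and 3}
Applying part 1 to the two cappings above gives $i_*^{-1}(\I(\Sigma',P'))=\I(\Sigma,i^*P')$, which is part 2. If $i^*P'$ refines $P$, then $A_{i^*P'}\subset A_P$ and $D_P\subset D_{i^*P'}$. By (\ref{eq:torelli}) we get $\I(\Sigma,P)\subset\I(\Sigma,i^*P')$, so $i_*$ maps $\I(\Sigma,P)$ into $\I(\Sigma',P')$. Extension by the identity respects composition, so part 3 follows.
\end{proofof}

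\section{Filling in a boundary component}
\label{section:filling}

Keep the notation of Section \ref{section:birman}. Let $P$ be a partition for $\Sigma$, and let $P'$ be the partition for $\Sigma'$ obtained by deleting $b$. Abbreviate $N(\Sigma,P)$ to $N$.

\begin{proposition}
\label{proposition:filling}
If $\I(\Sigma',P')=N(\Sigma',P')$, then $\I(\Sigma,P)=N$.
\end{proposition}

\begin{proofof}{Proposition \ref{proposition:filling} when $\{b\}$ is a block}
A capping of $(\Sigma',P')$ is also a capping of $(\Sigma,P)$. Hence $\rho$ maps $\I(\Sigma,P)$ into $\I(\Sigma',P')$, and each generator of $N(\Sigma',P')$ lifts to $N$ when we move its curves off $\Delta$. It remains to see that $K\subset N$. Since simple loops generate $\pi_1(\Sigma',*)$, the group $K$ is generated by $T_b$ and the maps $T_{\gamma_1}T_{\gamma_2}^{-1}$ of Section \ref{section:birman}. These lie in $N$, because in the capping $b$ is null-homologous and $\gamma_1$ is homologous to $\gamma_2$.
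\end{proofof}

\begin{proofof}{Proposition \ref{proposition:filling} when $\{b\}$ is not a block}
Fix a capping $\Sigma\subset\widehat\Sigma$. Choose an embedded arc $\tau$ in $\Sigma$ from $b$ to another component $b'$ of its block, and close it up in the cap to a curve $t$. Since $t$ crosses $b$ once, $[b]$ is primitive in $\HH_1(\widehat\Sigma)$. Note also that the map $\HH_1(\Sigma)\to\HH_1(\Sigma')$ has kernel $\langle[b]\rangle$ and sends $D_P$ onto $D_{P'}$.

\begin{para}{Claim 1}
If $\gamma\in\pi_1(\Sigma',*)$ and $[\gamma]\in D_{P'}$, then $\Push(\gamma)$ is represented by an element of $N\langle T_b\rangle$.
\end{para}

The loops satisfying the conclusion form a normal subgroup $\Gamma$ of $\pi_1(\Sigma',*)$. Suppose first that $\gamma$ is simple. The classes of $\gamma_1$ and $\gamma_2$ lie in $D_P+\langle[b]\rangle$, so in $\HH_1(\widehat\Sigma)$ they are multiples of $[b]$. Being classes of curves, they equal $0$ or $\pm[b]$. Thus for each $j$ either $T_{\gamma_j}$ or $T_{\gamma_j}T_b^{-1}$ lies in $N$, and $\gamma\in\Gamma$.

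The group $D_{P'}$ is spanned by classes of simple loops, one enclosing each block. It therefore suffices to show that $\pi_1(\Sigma',*)/\Gamma$ is abelian.

Suppose that the genus is positive. If simple loops $\alpha$ and $\beta$ cross at $*$ and are otherwise disjoint, then their commutator is conjugate to a simple loop bounding a one-holed torus, so it lies in $\Gamma$. By Lemma \ref{lemma:loops}, every nonseparating simple loop is therefore central modulo $\Gamma$. By the same lemma, such loops generate $\pi_1(\Sigma',*)$.

Suppose that the genus is $0$. Choose disjoint arcs $\tau_j$ from $b$ to the other boundary components $b_j$, and let $c_j$ be the curve enclosing $b\cup\tau_j\cup b_j$. The loops that follow $\tau_j$, circle $b_j$ and return generate $\pi_1(\Sigma',*)$. Their pushes are $(T_{c_j}T_{b_j}^{-1})^{\pm1}$. These commute modulo $N$, since the $T_{b_j}$ are central and any two of the $c_j$ can be drawn to cross exactly twice. This proves Claim 1.

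\begin{para}{Claim 2}
If $k\in K$ fixes $[t]\in\HH_1(\widehat\Sigma)$, then $k\in N$.
\end{para}

Let $k$ represent $\Push(\gamma)$. The cycle $k(\tau)-\tau$ of $\Sigma$ vanishes in $\HH_1(\widehat\Sigma)$, so its class lies in $D_P$. In $\Sigma'$ it is homologous to $\pm\gamma$, because $k$ drags one end of $\tau$ around $\gamma$. Hence $[\gamma]\in D_{P'}$, and Claim 1 gives $k\in NT_b^m$ for some $m$. Then $T_b^m$ fixes $[t]$. But $T_b^m[t]=[t]\pm m[b]$, so $m=0$. This proves Claim 2.

\smallskip
To finish, let $S\subset\Sigma$ be the complement of an open regular neighborhood of $b\cup\tau\cup b'$. This is $\Sigma'$ with a collar of $b'$ removed, so $\rho$ identifies $\Mod(S)$ with $\Mod(\Sigma')$. Under this identification, $S\subset\widehat\Sigma$ is a capping of $(\Sigma',P')$. Any $f\in\I(\Sigma,P)$ can be written as $kf'$ with $k\in K$ and $f'$ supported on $S$. Since $t$ misses $S$, both $f$ and $f'$ fix $[t]$, and so $k\in N$ by Claim 2. Therefore $f'$ acts trivially on $\HH_1(\widehat\Sigma)$. By hypothesis it is a product of generators of $N(S,P')$. These lie in $N$, since $S$ and $\Sigma$ have the same genus and a common capping.
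\end{proofof}

\section{Finding generators}
\label{section:generators}

We now prove the generation theorems, leaving Theorem \ref{theorem:stabilizers} for the next section.

\begin{proofof}{Theorems \ref{theorem:generators} and \ref{theorem:planar}}
We show that $\I(\Sigma,P)=N(\Sigma,P)$ by induction on the genus $g$. By Proposition \ref{proposition:filling}, we may assume that $\Sigma$ is closed. If $g\leq1$, its Torelli group is trivial.

If $g\geq2$, then by Theorem \ref{theorem:stabilizers} it suffices to treat an element $f\in\I(\Sigma_g)$ fixing a nonseparating curve $\alpha$. Since $f$ fixes $[\alpha]\neq0$, it preserves the orientation of $\alpha$. It can thus be supported on the complement $S\cong\Sigma_{g-1,2}$ of an annulus around $\alpha$. The inclusion $S\subset\Sigma_g$ is a capping for the partition $P$ with one block, so $f$ comes from $\I(S,P)$. As $S$ has genus $g-1\geq1$, induction writes $f$ as a product of twists about $P$-separating curves and $P$-bounding pairs. In $\Sigma_g$, these become twists about null-homologous curves and about pairs of disjoint homologous curves, as required.
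\end{proofof}

\section{Stabilizers of nonseparating curves}
\label{section:stabilizers}

This section proves Theorem \ref{theorem:stabilizers}. Fix $g\geq2$, and let $G$ be the normal subgroup of $\I(\Sigma_g)$ generated by the stabilizers in that theorem. Write $\overline\alpha$ for the $G$-orbit of the isotopy class of an unoriented nonseparating curve $\alpha$. Our goal is to show that homologous curves lie in the same orbit.

\subsection{A covering space}

\begin{para}{Definition}
A {\em system} is a tuple of disjoint oriented curves whose union has connected complement. Let $X$ be the graph whose vertices are the orbits $\overline\alpha$, with an edge joining $\overline\alpha$ to $\overline\beta$ whenever $(\alpha,\beta)$ is a system. Let $\LL$ be the union of the complexes $\B(V)$ over all nonzero isotropic summands $V$ of $\HH_1(\Sigma_g)$.
\end{para}

\noindent
Taking homology classes defines a map from $X$ to the $1$-skeleton of $\LL$.

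\begin{lemma}
\label{lemma:cover}
This map is a covering, and every edge loop that is null-homotopic in $\LL$ lifts to a closed loop in $X$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:systems}, every vertex and edge of $\LL$ has a lift, and $\I(\Sigma_g)$ acts on $X$ transitively on the fiber over each vertex. So each edge at $[\alpha]$ lifts to an edge at $\overline\alpha$.

Any edge at $\overline\alpha$ is represented by a system beginning with $\alpha$ itself. If $(\alpha,\beta)$ and $(\alpha,\beta')$ are systems with $[\beta]=[\beta']$, then Lemma \ref{lemma:systems} gives an element of $\I(\Sigma_g)$ that fixes $\alpha$ and takes $\beta$ to $\beta'$. This element lies in $G$, so $\overline\beta=\overline{\beta'}$. Lifts of edges are thus unique, and the map is a covering.

Each triangle of $\LL$ is realized by three disjoint curves. For a triangle that extends to a basis, use Lemma \ref{lemma:systems}. For $\{u,v,u+v\}$, take a system realizing $(u,v)$ and the band sum of its two curves. Any two of the three curves have independent classes, so they form a system. The boundary of the triangle therefore has a closed lift. By transitivity on fibers all of its lifts are closed, which proves the second assertion.
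\end{proof}

\subsection{Surgery}

For a primitive class $x$, let $\LL^x$ be the full subcomplex of $\LL$ on the vertices $v$ with $i_a(v,x)=0$.

\begin{lemma}
\label{lemma:surgery}
If $\alpha$ and $\alpha'$ are curves with primitive class $x$, then some path in $X$ from $\overline\alpha$ to $\overline{\alpha'}$ lies over $\LL^x$.
\end{lemma}
\begin{proof}
Let $M$ be a closed oriented $1$-submanifold with class $x$ that is transverse to $\alpha'$ and meets it. We allow inessential and parallel components. Since $i_a(x,x)=0$, two crossings that are consecutive along $\alpha'$ have opposite signs. The arc of $\alpha'$ between them leaves $M$ and returns to it on the same side. Take a thin collar of $M$ on that side and add a thin band along this arc. The boundary of the resulting subsurface is $M\sqcup M'$. Suitably oriented, $M'$ has class $x$, and it crosses $\alpha'$ two fewer times than $M$ does.

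Starting from $\alpha$ and repeating, we obtain $1$-submanifolds
$$\alpha=M_0,\ M_1,\ \ldots,\ M_r=\alpha'$$
with class $x$, each disjoint from the next. Since $x\neq0$, each $M_j$ has a nonseparating component $\gamma_j$. This curve can be pushed off $M_j$, so $i_a([\gamma_j],x)=0$.

If $(\gamma_j,\gamma_{j+1})$ is a system, then it gives an edge of $X$. Otherwise $[\gamma_j]=\pm[\gamma_{j+1}]$, and the two curves cut $\Sigma_g$ into two pieces of total genus $g-1\geq1$. Let $\delta$ be a nonseparating curve in one of these pieces. Then $\overline{\gamma_j}$ and $\overline{\gamma_{j+1}}$ are neighbors of $\overline\delta$ over the same vertex of $\LL$, so they coincide by Lemma \ref{lemma:cover}. The orbits $\overline{\gamma_j}$ thus form the desired path.
\end{proof}

\subsection{Completing the proof}

\begin{lemma}
\label{lemma:perp}
Every edge loop in $\LL^x$ based at $x$ is null-homotopic.
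\end{lemma}
\begin{proof}
For a vertex $v$ of $\LL^x$, the smallest summand $V_v$ containing $x$ and $v$ is isotropic. By Lemma \ref{lemma:euclid}, there is a path $q_v$ from $x$ to $v$ in $\B(V_v)$. Take $q_x$ to be constant. Every edge loop at $x$ is then homotopic to a product of loops $q_v\,e\,q_w^{-1}$, where $e$ is an edge from $v$ to $w$. The vectors $x,v,w$ are pairwise orthogonal, so the smallest summand $V$ containing them is isotropic. The loop $q_v\,e\,q_w^{-1}$ lies in $\B(V)\subset\LL^x$, where it contracts by Lemma \ref{lemma:euclid}.
\end{proof}

\begin{proofof}{Theorem \ref{theorem:stabilizers}}
Let $f\in\I(\Sigma_g)$, and let $\alpha$ be a nonseparating curve with class $x$. Lemma \ref{lemma:surgery} gives a path in $X$ from $\overline\alpha$ to $\overline{f(\alpha)}$ that projects to a loop in $\LL^x$. This loop is null-homotopic by Lemma \ref{lemma:perp}, so the path is closed by Lemma \ref{lemma:cover}. That is, $f(\alpha)=h(\alpha)$ for some $h\in G$. Then $h^{-1}f$ stabilizes $\alpha$, and hence $f\in G$.
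\end{proofof}

\appendix
\section{Two facts about curves}

Both lemmas below are close to ones in the appendix of \cite{Pu}. We include short proofs.

\subsection{Loops crossing a given loop}

\begin{lemma}
\label{lemma:loops}
Let $\alpha$ be a nonseparating simple loop based at an interior point $*$ of a surface $\Sigma$. Then $\pi_1(\Sigma,*)$ is generated by $\alpha$ and the simple loops that cross $\alpha$ at $*$ and meet it nowhere else. All of these loops are nonseparating.
\end{lemma}
\begin{proof}
Choose one such loop $\beta$. The curves $\alpha$ and $\beta$ form four corners at $*$; fix one next to the terminal end of $\beta$. The complement of $\alpha\cup\beta$ is connected. So $\pi_1(\Sigma,*)$ is generated by $\alpha$, $\beta$, and simple loops $\gamma$ that meet $\alpha\cup\beta$ only at $*$ and have both ends in the chosen corner. Orient $\gamma$ so that its initial end is the one nearer the terminal end of $\beta$. Rounding off the junction of these two ends turns $\beta\gamma$ into a simple loop that crosses $\alpha$ at $*$ and nowhere else. This proves the first assertion. The second holds because a curve that crosses another exactly once cannot separate.
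\end{proof}

\subsection{Systems with prescribed homology classes}

\begin{lemma}
\label{lemma:systems}
Classes $v_1,\ldots,v_k\in\HH_1(\Sigma_g)$ are realized by a system if and only if they form a basis of an isotropic summand. Any two systems realizing them differ by an element of $\I(\Sigma_g)$.
\end{lemma}
\begin{proof}
By the classification of surfaces, a system $(\alpha_1,\ldots,\alpha_k)$ extends to a geometric symplectic basis $\alpha_1,\beta_1,\ldots,\alpha_g,\beta_g$, and $\Mod(\Sigma_g)$ acts transitively on systems of length $k$. A basis of an isotropic summand extends to a symplectic basis of homology. The first assertion now follows from the surjectivity of $\Mod(\Sigma_g)\to\Sp(2g,\Z)$.

Put $a_j=[\alpha_j]$ and $b_j=[\beta_j]$. For the second assertion, transitivity reduces us to the following statement: every $A\in\Sp(2g,\Z)$ fixing $a_1,\ldots,a_k$ is induced by a mapping class fixing $\alpha_1,\ldots,\alpha_k$. We prove this on $\Sigma_{g,n}$, for $n\leq1$, by induction on $k$. The case $k=0$ is surjectivity.

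Let $k\geq1$. Since $i_a(a_j,Ab_1)=i_a(a_j,b_1)$ for $j\leq k$, the class $Ab_1-b_1$ is a combination of $a_1,\ldots,a_g,b_{k+1},\ldots,b_g$. Let $\gamma$ be one of $\alpha_2,\ldots,\alpha_g,\beta_{k+1},\ldots,\beta_g$. Choose a band sum $\gamma'$ of $\gamma$ and $\alpha_1$ that misses the system and has class $[\gamma]+a_1$. Then $T_{\gamma'}T_\gamma^{-1}$ fixes the system, and it acts by
$$h\longmapsto h+i_a(a_1,h)[\gamma]\pmod{a_1}.$$
Composing $A$ with powers of these maps, and then with a power of $T_{\alpha_1}$, we can arrange that $Ab_1=b_1$. Now $A$ fixes $a_1$ and $b_1$ and preserves their orthogonal complement. That complement is the homology of a subsurface $\Sigma_{g-1,1}$ that misses $\alpha_1\cup\beta_1$ and contains the other basis curves. The induction hypothesis applied to this subsurface finishes the proof.
\end{proof}

\end{document}
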